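\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\IB}{\mathbb{B}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\IM}{\mathbb{M}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
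\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Unsolvable Landau--Zener systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The transition probabilities of the general multistate Landau--Zener problem will be shown to admit no closed formula, apart from those given by the Demkov--Osherov solution, the Brundobler--Elser formula and the no-go rule. For example, if $N\ge3$ levels have distinct slopes then, with two exceptions, no transition probability can be built from analytic functions of at most $(N-1)^2$ variables, whichever functions are used. For three levels this bound is sharp. The main point is to view the couplings as a representation of a complete multipartite graph, following Boalch, so that the probabilities are conserved by Hamiltonians which are sums over cycles. We also classify the coupling patterns that can be solved without tuning the parameters.
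\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our purpose is to prove that the multistate Landau--Zener problem has no solution in closed form. The problem concerns the Schr\"odinger equation
\begin{equation}\label{eq: LZ}
\ii\,\frac{d\psi}{dt}=H\psi,\qquad H=At+T+B,\qquad \psi\in\IC^N .
\end{equation}
Here $A=\diag(a_i)$ and $T=\diag(e_i)$ are real, and $B$ is Hermitian with $B_{ij}=0$ whenever $a_i=a_j$. Any Hermitian matrix of degree one in $t$ takes this shape in a suitable basis. The lines $t\mapsto a_it+e_i$ are the \emph{levels}, assumed distinct, and a maximal set of parallel levels is a \emph{band}. If $U(t,t')$ is the propagator, one asks for the transition probabilities
$$P_{ij}=\lim_{t\to+\infty,\ t'\to-\infty}|U(t,t')_{ij}|^2$$
from level $j$ to level $i$, as functions of the parameters.

The case $N=2$ was solved in 1932 by Landau, Zener, St\"uckelberg and Majorana (see \cite{Zener}). The answer is
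\begin{equation}\label{eq: two}
P_{12}=1-e^{-2\pi|\ga_{12}|},\qquad\text{where}\quad \ga_{ij}=\frac{B_{ij}B_{ji}}{a_i-a_j}.
\end{equation}
Next Demkov--Osherov \cite{DO} solved the case of a single level $k$ crossing one band. Then every $P_{ij}$ is a polynomial in the numbers $e^{-2\pi|\ga_{lk}|}$. In particular, if the band is $\{i,j\}$ and $k$ crosses $j$ before $i$, then
\begin{equation}\label{eq: DO}
P_{ij}=(1-e^{-2\pi|\ga_{ik}|})(1-e^{-2\pi|\ga_{jk}|}).
\end{equation}

For the general model, studied by Brundobler--Elser \cite{BE}, two kinds of entries are known \cite{BE,Shytov,Sin04,VO,DS}. If the slope $a_i$ is maximal or minimal then $P_{ii}=e^{-2\pi|\la_i|}$, where $\la_i=\sum_k\ga_{ik}$ is summed over the levels not parallel to $i$. If $i\ne j$ are parallel and every level outside their band crosses $i$ before $j$, then $P_{ij}=0$ (the no-go rule). We will call such pairs $(i,j)$ \emph{exceptional}. No formula has been found for the other entries, even when $N=3$. We will show that none exists, in a sense that does not depend on choosing a list of special functions.

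The method comes from Boalch's simply-laced isomonodromy systems \cite{Boalch}. His idea is to regard an operator such as $\ii\partial_t-At-T-B$ as a presentation of a module over the Weyl algebra. The slopes then determine a complete multipartite graph, the matrix $B$ is a point of the symplectic space of representations of this graph, and the $e_i$ are the times of a Hamiltonian system on that space. We will see that the cycles of the graph are exactly what obstructs a closed formula.

\subsection{Earlier work and other viewpoints}

1) Many models have been solved after imposing relations on the parameters. Examples are the bow-tie models \cite{CH,ON}, whose levels all meet at one point, and the integrable families of \cite{SC,SYCPS,Majorana}. There are also theorems forbidding certain integrable families on certain graphs \cite{CSS}. These rule out a particular method of solution. The three-level model is generally expected to be unsolvable (it is studied in \cite{CS}), but we know of no earlier proof of this for any $N$.

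2) For three levels with distinct slopes, \eqref{eq: LZ} is the rank three linear system attached to Painlev\'e IV \cite{JKT,Boalch}. So the closest earlier results are the irreducibility theorems for Painlev\'e foliations of Casale \cite{Casale} and Casale--Davy \cite{CD}. Towers of differential fields and the growth of transcendence degrees are used to exclude first integrals in \cite{Casale}. The use of Galois groups of higher variational equations along a special solution is due to Morales-Ruiz--Ramis--Sim\'o \cite{MRS}, and Casale--Weil \cite{CW} applied it to irreducibility. We borrow these ideas but none of the theorems. We need phase spaces of any dimension, we do not fix the exponents $\la_i$, and we also treat sets of couplings which the flows do not preserve.

3) The device of counting derivatives to exclude a superposition of analytic functions of fewer variables goes back to Hilbert and Ostrowski \cite{Ostrowski}, in connection with Hilbert's thirteenth problem. The brackets for a single cycle in \S\ref{sn: Lie} are of the kind computed on Danielewski surfaces in \cite{KL}.

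\subsection{Summary of main result}

Fix the slopes $a_i$, not all equal. (Thus a formula may depend on them in any way.) Fix also the order of the levels in each band, and let $\IB\subset\IR^N$ be the resulting open convex cone of vectors $e=(e_i)$. The variables are the $e_i$ and the real and imaginary parts of the couplings. Write $x=(x_\nu)$ for these, and work in the field of germs of complex meromorphic functions of $x$ at some real point.

\begin{defn}\label{defn: width}
Let $K$ be a subfield stable under each $\partial/\partial x_\nu$. An extension $K\subset K'$ has \emph{width $\le r$} if there are $f_1,\dots,f_r\in K$ and $u_1,\dots,u_p\in K'$ such that:

1) $K'$ is generated over $K$ by the $u_j$ and all their partial derivatives, and

2) if a vector field $w$ with coefficients in $K$ kills $f_1,\dots,f_r$, then each $w(u_j)$ is algebraic over $K(u_1,\dots,u_p)$.

\noindent A function has a \emph{closed formula of width $\le r$} if its germ at some point lies in a finite tower $\IC(x)=K_0\subset K_1\subset\cdots\subset K_M$ of such extensions.
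\end{defn}

Width zero already allows algebraic functions, exponentials, logarithms, primitives, and solutions of algebraic ordinary differential equations with constant parameters. Width one allows $\Gamma(f)$, and Bessel or parabolic cylinder functions of variable order and argument. Width three allows ${}_2F_1$ with all four of its arguments variable. In general, width $r$ allows $\phi(f_1,\dots,f_r)$ for an \emph{arbitrary} analytic function $\phi$. These operations may be nested any finite number of times. Infinite sums and limits are not among the operations.

Let $\cG$ be the graph whose nodes are the levels, with an edge between any two levels that are not parallel. Let $m$ be the number of edges and put
$$g=m-N+1,\qquad c=m+g .$$
Note that $\cG$ is a star exactly in the Demkov--Osherov case.

\begin{thm}\label{thm: main}
$\bullet$ Suppose $\cG$ is not a star and $(i,j)$ is not exceptional. Then $P_{ij}$ has no closed formula of width $\le c$.

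$\bullet$ Under the same hypotheses, the restriction of $P_{ij}$ to real symmetric couplings has no closed formula of width $\le m$.

$\bullet$ Let $\cG'\subset\cG$ be a subgraph with the same nodes, and restrict to Hermitian, or to real symmetric, couplings supported on $\cG'$. Then all the $P_{ij}$ have closed formulae of width $\le2$ if and only if each component of $\cG'$ is a single node or a star whose leaves are parallel levels.
\end{thm}

For distinct slopes $c=(N-1)^2$ and $m=N(N-1)/2$. Hence no finite list of special functions, in any number of variables, can solve the problem for all $N$. For $N=3$ all three bounds are sharp (see \S\ref{sn: examples}). We will also see that the probabilities in the first statement satisfy no algebraic differential equations beyond those forced by isomonodromy and changes of phase (Corollary \ref{cor: pde}).

\subsection{Prototype: three levels}

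Suppose $\cG$ is a triangle, and put $b=B_{12}B_{23}B_{31}$ and $\bar b=B_{13}B_{32}B_{21}$. Pull the levels apart by replacing $e$ with $se$. The probabilities stay constant provided $B$ follows a certain Hamiltonian flow in $s$. After rotating the phases of the couplings, the Hamiltonian is a constant multiple of
$$e^{\ii\omega s^2/2}\,b+e^{-\ii\omega s^2/2}\,\bar b ,$$
where $\omega$ is proportional to the area enclosed by the levels. So the Taylor coefficients of $P_{ij}$ at $B=0$ are combinations of iterated Fresnel integrals in $s$.

The number of algebraically independent coefficients is governed by the Lie algebra generated by $b$ and $\bar b$ under the Poisson bracket. This has the same order of growth as the ring of all phase-invariant polynomials in $B$, which has dimension $4$. Thus the number of independent derivatives of $P_{ij}$ of order $\le n$ grows like $n^4$, whereas a formula of width three produces $O(n^3)$. A second argument excludes width four.

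\subsection{Generalisation}

In general the triangle is replaced by all the chordless cycles of $\cG$. Sections \ref{sn: graphs} and \ref{sn: imd} set up the flows. Section \ref{sn: Lie} estimates the Lie algebra generated by the cycles, and \S\S\ref{sn: var}--\ref{sn: growth} turn this into lower bounds for transcendence degrees. Theorem \ref{thm: main} is proved in \S\ref{sn: closed}. We write $\alpha_n\gg\beta_n$ if there is a constant $\epsilon>0$ with $\alpha_n\ge\epsilon\beta_n$ for all large $n$.

\section{Representations of graphs}\label{sn: graphs}

Let $\IM$ be the space of complex matrices $B$ with $B_{ij}=0$ whenever $a_i=a_j$. This is the space of representations of $\cG$ with a line at each node. Up to sign, the symplectic form of \cite[\S3]{Boalch} gives the Poisson bracket
$$\{B_{ij},B_{ji}\}=a_i-a_j,$$
all other brackets of coordinates being zero. The Hermitian matrices form a real form $\IM_h\subset\IM$, so Taylor series of real-analytic functions on $\IM_h$ are power series on $\IM$. The space of parameters is $\IF=\IB\times\IM_h$. It is connected, of dimension $N+2m$.

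The \emph{weight} of a monomial is the antisymmetric function $z$ on oriented edges such that $z_{ij}$ is the exponent of $B_{ij}$ minus that of $B_{ji}$. Let $\cO$ be the ring of polynomials on $\IM$ invariant under \emph{phase rotations}, that is, under conjugation by diagonal unitary matrices. A monomial is invariant exactly when $\sum_jz_{ij}=0$ for all $i$. Thus
$$\cO=\bigoplus_{z\in Z}\cO_z,\qquad Z=H_1(\cG,\IZ)\cong\IZ^g .$$
The part $\cO_0=\IC[\ga]$ is the polynomial ring in the $m$ variables $\ga_{ij}=-\ga_{ji}$. Let $\partial_z$ be its derivation with $\partial_z\ga_{ij}=z_{ij}$.

Put $y^z=\prod B_{ij}^{z_{ij}}$, the product being over the edges with $i<j$. Since $B_{ji}=(a_i-a_j)\ga_{ij}/B_{ij}$, an element of $\cO_z$ of degree $\le n$ equals $fy^z$ for some $f\in\IC[\ga]$ of degree $\le n$ in the $\ga_{ij}$. The $y^z$ Poisson commute and $\{B_{ij},\ga_{ij}\}=B_{ij}$, so
\begin{equation}\label{eq: bracket}
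\{f_1y^z,f_2y^w\}=(f_1\,\partial_zf_2-f_2\,\partial_wf_1)\,y^{z+w}.
\end{equation}
In particular
\begin{equation}\label{eq: mult}
\{u,f\}=(\partial_zf)\,u\qquad\text{for }u\in\cO_z,\ f\in\IC[\ga].
\end{equation}
The $\la_i=\sum_k\ga_{ik}$ span the linear forms killed by every $\partial_z$, $z\in Z$. So the polynomials killed by every $\partial_z$ form the subring $\IC[\la]$, and they Poisson commute with $\cO$.

By a \emph{cycle} we mean an oriented simple cycle $C$, viewed as an element of $Z$. Write $|C|$ for its length and put
$$B^C=\prod_{(i,j)\in C}B_{ij},\qquad p_C=\prod_{(i,j)\in C}\ga_{ij}.$$
Then $B^CB^{-C}$ is a nonzero multiple of $p_C$, and \eqref{eq: bracket} gives
\begin{equation}\label{eq: opposite}
\{fB^C,B^{-C}\}=(\text{nonzero constant})\cdot\partial_C(fp_C),\qquad f\in\IC[\ga].
\end{equation}

\begin{lem}\label{lem: cycles}
Suppose $\cG$ is not a star.

1) Each chordless cycle is a triangle, or a square alternating between two bands.

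2) There is a basis $C_1,\dots,C_g$ of $Z\otimes\IQ$ made of chordless cycles, such that each $C_j$ with $j>1$ shares an edge with an earlier one. Every edge lies on some $C_j$.
\end{lem}
\begin{proof}
Part 1) holds because non-adjacency is an equivalence relation. For 2), deleting a node leaves at least two bands, so $\cG$ is $2$-connected. Hence any two edges lie on a common cycle. Splitting cycles along chords shows that the chordless cycles span $Z$. Choose a basis among them. It covers every edge. If it could not be ordered as stated, the edges would split into two nonempty sets such that each basis cycle lies in one of them. The part of any cycle lying in either set would then belong to $Z$, so would be empty or the whole cycle. This is impossible for a cycle meeting both sets.
\end{proof}

\section{Isomonodromy}\label{sn: imd}

The equations in this section are the generic equations of \cite[\S8.4]{Boalch}, with a line at each node and with factors of $\ii$ inserted. (For distinct slopes they are among those of \cite{JMU}.) We will check directly what is needed.

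Define a matrix $R$ by
$$R_{ij}=\sum_{k:\,a_k\ne a_i}\frac{B_{ik}B_{kj}}{a_i-a_k}\quad\text{if }a_i=a_j,\qquad R_{ij}=0\quad\text{otherwise}.$$
Its diagonal part is $\La=\diag(\la_i)$. Define $G$ by $G_{ii}=0$ and
$$G_{ij}=\frac{B_{ij}}{a_i-a_j}\quad\text{if }a_i\ne a_j,\qquad G_{ij}=\frac{R_{ij}}{e_i-e_j}\quad\text{if }a_i=a_j,\ i\ne j.$$
Given a path $e(s)$ in $\IB$, consider the equation
\begin{equation}\label{eq: flow}
B'=\ii\,[T+B,Y],\qquad Y=[T',G],
\end{equation}
where the prime denotes $d/ds$. If $a_i=a_j$ then
$$[T,Y]_{ij}=(e_i'-e_j')R_{ij}=-[B,Y]_{ij},$$
so the right-hand side of \eqref{eq: flow} lies in $\IM$. If $B$ is Hermitian then so is $Y$, and hence so is $B'$. Thus \eqref{eq: flow} lifts each $\partial/\partial e_i$ to a vector field $v_i$ on $\IF$, with rational coefficients and no poles on $\IF$.

A real-analytic function on $\IF$ will be called \emph{conserved} if it is killed by every $v_i$ and is invariant under phase rotations.

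\begin{prop}\label{prop: conserved}
Each $P_{ij}$ is a conserved function.
\end{prop}
\begin{proof}
Invariance under phase rotations is clear. Take a solution of \eqref{eq: flow} on an interval $[s_0,s_1]$ and put $J=tT'+Y$. Since $[A,G]=B$ we have $[A,Y]=[T',B]$, and so
$$\partial_sH-\partial_tJ=B'=\ii[H,J].$$
Thus \eqref{eq: LZ} is compatible with $\ii\partial_s\psi=J\psi$. If $V_t$ is the propagator of the latter equation from $s_0$ to $s_1$, then
$$U_{s_1}(t,t')=V_t\,U_{s_0}(t,t')\,V_{t'}^{-1}.$$
The substitution $\psi=(1-G/t)\phi$ gives $\ii\partial_s\phi=(tT'+O(1/t))\phi$, uniformly in $s$. So $V_t$ differs from a diagonal unitary matrix by $O(1/t)$. All the propagators are unitary, and therefore $P_{ij}$ takes the same value at $s_0$ and $s_1$.

By Lemma \ref{lem: S}, $P_{ij}$ is real-analytic in $B$ for each fixed $e=e^0$. For $e$ near $e^0$, flowing along the segment from $e$ to $e^0$ is locally a real-analytic map which preserves $P_{ij}$. So $P_{ij}$ is real-analytic on $\IF$.
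\end{proof}

We will mostly use the radial paths $s\mapsto se$, $s>0$, for a fixed $e\in\IB$. For each edge put $\tau_{ij}=(e_i-e_j)/(a_i-a_j)$, and define
$$h_2=\sum_{\text{edges}}\tau_{ij}^2B_{ij}B_{ji},\qquad \omega_z=\partial_zh_2=\sum_{\text{edges}}\frac{(e_i-e_j)^2}{a_i-a_j}\,z_{ij}.$$
The coefficient of $e_ie_j$ in $\omega_z$ is $-2z_{ij}/(a_i-a_j)$. So, for $e$ outside countably many quadrics, the homomorphism $z\mapsto\omega_z$ from $Z$ to $\IR$ is injective. We will call such $e$ \emph{generic}.

\begin{prop}\label{prop: ham}
Along a radial path, \eqref{eq: flow} takes the form $B_{ij}'=\ii\{B_{ij},h\}$ with
\begin{equation}\label{eq: h}
h=s\,h_2+s^{-1}h_0+\sum_{|C|=3,4}\beta_C\,s^{3-|C|}B^C,\qquad h_0=-\sum_{\substack{i<j\\ a_i=a_j}}\ \sum_k\ga_{ik}\ga_{jk},
\end{equation}
for some constants $\beta_C$. If $e$ is generic then $\beta_C\ne0$ for every chordless cycle $C$.
\end{prop}
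\begin{proof}
For an edge $ij$ the equation reads
$$-\ii B_{ij}'=s(a_i-a_j)\tau_{ij}^2B_{ij}+\sum_k(\tau_{kj}-\tau_{ik})B_{ik}B_{kj}+s^{-1}[B,R-\La]_{ij},$$
where $k$ runs over the levels parallel to neither $i$ nor $j$. We must identify the right-hand side with $(a_i-a_j)\partial h/\partial B_{ji}$. The first term comes from $sh_2$.

The quotient $(\tau_{kj}-\tau_{ik})/(a_i-a_j)$ is minus a second divided difference, so it is symmetric in $i,j,k$. Taking it as $\beta_C$ for both orientations of the triangle $ijk$ gives the second term. If it vanishes then $\tau_{ij}=\tau_{jk}=\tau_{ki}$, so $\omega_C=0$ and $e$ is not generic.

Differentiating $-\frac12\Tr(R-\La)^2$ gives the third term. This function equals
$$-\sum_{\substack{i<j\\ a_i=a_j}}\ \sum_{k,l}\frac{B_{ik}B_{kj}B_{jl}B_{li}}{(a_i-a_k)(a_i-a_l)} .$$
The terms with $k=l$ make up $h_0$, and the others are cycles of length four. A chordless square occurs twice, with total coefficient $-2/(a_i-a_k)^2$.
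\end{proof}

\section{The Lie algebra of cycles}\label{sn: Lie}

In \S\S\ref{sn: Lie}--\ref{sn: growth} we suppose that $\cG$ is not a star and fix a generic $e\in\IB$. Let $\fu\subset\cO$ be the Lie algebra generated by $h_0$ and the monomials $B^C$ with $\beta_C\neq0$. It is graded by degree and by weight, and has no components of degree less than three. Write $\fu_z=\fu\cap\cO_z$. Let $\cS_z\subset\IC[\ga]$ be the unital algebra generated by the $\partial_zf$ with $f\in\fu_0$. By \eqref{eq: mult},
\begin{equation}\label{eq: module}
\cS_z\cdot\fu_z\subset\fu_z .
\end{equation}
This section shows that $\fu$ is large, in the following form.

\begin{prop}\label{prop: large}
Let $q\in\cO_w$ be homogeneous and not in $\IC[\la]$. There are constants $\epsilon,\kappa>0$ and, for each large $n$, a set $Z_n\subset Z$ with $|Z_n|\ge\epsilon n^g$, such that for each $z\in Z_n$ the map $u\mapsto\{u,q\}$ has rank at least $\epsilon n^m$ on the elements of $\fu_z$ of degree $\le\kappa n$.
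\end{prop}

Two lemmas are needed first.

\begin{lem}\label{lem: first order}
Let $\xi$ be a nonzero polynomial vector field on $\IC^\ell$ and let $\phi$ be a polynomial. The polynomials $f$ of degree $\le n$ with $\xi f=\phi f$ form a space of dimension at most $(n+1)^{\ell-1}$.
\end{lem}
\begin{proof}
Choose a point where $\xi\neq0$ and an affine hyperplane through it transverse to $\xi$. Integrating along $\xi$ shows that $f$ is determined by its restriction to the hyperplane.
\end{proof}

\begin{lem}\label{lem: one cycle}
Let $C$ be a chordless cycle of length $\ell$, with edge variables $\ga_1,\dots,\ga_\ell$ oriented along $C$. Write $p=p_C$ and $\partial=\partial_C$.

1) The algebra $\cS_C$ contains $p$, $\partial p$, $\partial^2p$ and $p\,\partial^3p$. These generate a subalgebra of $\IC[\ga_1,\dots,\ga_\ell]$ of transcendence degree $\ell$.

2) There are $F_1,\dots,F_\ell\in\fu_0\cap\IC[\ga_1,\dots,\ga_\ell]$ such that $\partial_zF_1,\dots,\partial_zF_\ell$ are algebraically independent for all $z$ outside a proper algebraic subset of $Z\otimes\IC$.
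\end{lem}
\begin{proof}
Both $B^C$ and $B^{-C}$ lie in $\fu$. So \eqref{eq: module} and \eqref{eq: opposite} show that
\begin{equation}\label{eq: closure}
f\in\cS_C\quad\Longrightarrow\quad\partial(fp)\in\fu_0\ \text{ and }\ \partial^2(fp)\in\cS_C .
\end{equation}
In particular $\partial^2p\in\cS_C$. Next, $\cS_C$ contains an element $x$ with $\partial x=1$. For a triangle take $x=\partial^2p/6$. For a square each of the four corners contributes $2$ to $\partial^2h_0$, so we may take $x=\partial h_0/8$. Now the identities
$$\partial^2(xfp)-x\,\partial^2(fp)=2\,\partial(fp),\qquad \partial(xfp)-x\,\partial(fp)=fp$$
show in turn that $\partial(fp)$ and $fp$ lie in $\cS_C$ for all $f\in\cS_C$. Taking $f=1$ gives $\partial p,p\in\cS_C$, and then $f=\partial^2p$ gives $p\,\partial^3p\in\cS_C$. The $\partial^jp/j!$ are the elementary symmetric polynomials in $\ga_1,\dots,\ga_\ell$, and $\ell\le4$, so 1) follows.

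Let $f$ range over the subalgebra in 1). The map $f\mapsto\partial^2(fp)$ is injective, since for $f\neq0$ the polynomial $fp$ has degree at least three on a general line in the direction $\partial$. So its image contains $\gg n^\ell$ linearly independent polynomials of degree $\le n$. By Lemma \ref{lem: first order} no nonzero polynomial vector field on $\IC^\ell$ kills the whole image. Hence there are $f_1,\dots,f_\ell$ such that the $\partial^2(f_jp)$ have nonzero Jacobian determinant. Put $F_j=\partial(f_jp)$, which is in $\fu_0$ by \eqref{eq: closure}. The Jacobian determinant of the $\partial_zF_j$ depends polynomially on $z$ and is nonzero for $z=C$. This proves 2).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: large}]
Take $C_1,\dots,C_g$ as in Lemma \ref{lem: cycles}, and consider the weights
\begin{equation}\label{eq: cone}
z=\sum n_jC_j,\qquad n_j\in\IZ,\quad 0<n_j\le n,\quad n_j>n_{j+1}+\dots+n_g\ \text{ for all }j .
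\end{equation}
There are $\gg n^g$ of these. We claim that for each of them $\fu_z$ has a nonzero element $u_z$ of degree $O(n)$, uniformly in $z$.

Suppose $0\ne u\in\fu_{z'}$, and that $z'$ is nonzero on some edge of a chordless cycle $C$. The Jacobian matrix of the four polynomials in Lemma \ref{lem: one cycle} 1) has rank $|C|$, so one of them, say $f$, has $\partial_{z'}f\ne0$. Then
$$\{u,fB^C\}-f\{u,B^C\}=(\partial_{z'}f)\,uB^C\ne0 .$$
Both brackets lie in $\fu_{z'+C}$. So this space has a nonzero element whose degree exceeds that of $u$ by a bounded amount.

Start with $B^{C_1}$ and add copies of $C_1$ in this way until the weight is $n_1C_1$. Then add $n_2$ copies of $C_2$, and so on. The hypothesis on $z'$ holds at each step. This is clear while adding $C_1$. While adding $C_j$ with $j>1$, take an edge of $C_j$ lying on an earlier cycle, and let $C_i$ be the first cycle through that edge. The current weight has absolute value at least $n_i-(n_{i+1}+\dots+n_g)>0$ on this edge. There are fewer than $2n$ steps, which proves the claim.

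Write $q=f_qy^w$. Remove from \eqref{eq: cone} the weights in the algebraic subsets of Lemma \ref{lem: one cycle} 2) for $C_1,\dots,C_g$. If $w=0$, remove also those with $\partial_zq=0$; these lie in a proper subspace since $q\notin\IC[\la]$. Only $O(n^{g-1})$ weights have been removed. Let $Z_n$ consist of the rest.

Let $z\in Z_n$. The $C_j$ cover all the edges, so $\cS_z$ contains $m$ algebraically independent polynomials, of degree bounded independently of $z$. Multiply $u_z$ by the monomials of degree $\le n$ in these. By \eqref{eq: module} we obtain $\binom{n+m}{m}$ linearly independent elements of $\fu_z$ of degree $\le\kappa n$, for a constant $\kappa$. By \eqref{eq: bracket}, $fy^z$ Poisson commutes with $q$ exactly when
$$f_q\,\partial_wf=(\partial_zf_q)\,f .$$
If $w=0$ this forces $f=0$. If $w\ne0$, Lemma \ref{lem: first order} bounds the dimension of the space of such $f$ of degree $\le\kappa n$ by $(\kappa n+1)^{m-1}$. The proposition follows.
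\end{proof}

\section{Variational equations}\label{sn: var}

The ray $\{(se,0):s>0\}\subset\IF$ is a solution of \eqref{eq: flow}. Let $P$ be a conserved function, and write $P(s)$ for the Taylor series of $B\mapsto P(se,B)$ at $B=0$. Its homogeneous terms lie in $\cO$. By Proposition \ref{prop: ham} it solves
\begin{equation}\label{eq: var}
\partial_sQ=-\ii\{Q,h\}.
\end{equation}
The right-hand side does not lower degrees. So \eqref{eq: var} is a linear ordinary differential equation on each finite dimensional quotient $\cO/\cO_{>n}$, where $\cO_{>n}$ is spanned by the monomials of degree $>n$.

Fix $s_1>0$. For $u\in\fu$ let $Q_u$ be the series solving \eqref{eq: var} with
$$Q_u(s_1)=\{u,P(s_1)\}.$$
A \emph{test of order $\le n$} is an operator $\pi$ which sends a solution $Q$ to the $j$th derivative in $s$, for some $j\le n$, of a fixed linear combination of its coefficients of degree $\le n$. Thus $\pi P$ is a linear combination of derivatives of $P$ of order $\le2n$, restricted to the ray.

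\begin{prop}\label{prop: rank}
Let $\pi_1,\dots,\pi_M$ be tests. The transcendence degree over $\IC$ of the functions $\pi_1P,\dots,\pi_MP$ is at least the rank of the linear map
$$\fu\to\IC^M,\qquad u\mapsto\bigl((\pi_\nu Q_u)(s_1)\bigr)_\nu .$$
\end{prop}
\begin{proof}
Work on $V=\cO/\cO_{>n}$, where $n$ bounds the orders of the tests. Put
$$\eta^z=\exp\bigl(\ii\omega_z(s^2-s_1^2)/2\bigr),\qquad \bk=\IC(s,\eta^z:z\in Z).$$
Multiplication of each $\cO_z$ by $\eta^z$ is a Poisson automorphism $Q\mapsto\widetilde Q$, equal to the identity at $s_1$. By \eqref{eq: mult} it removes $h_2$ from \eqref{eq: var}, leaving
\begin{equation}\label{eq: inter}
\partial_s\widetilde Q=\ii\{\widetilde h,\widetilde Q\},\qquad \widetilde h=s^{-1}h_0+\sum_C\beta_C\,s^{3-|C|}\eta^CB^C .
\end{equation}

\begin{lem}\label{lem: Liouville}
No nontrivial constant linear combination of $s^{-1}$ and the functions $s^{3-|C|}\eta^C$, $|C|=3,4$, is the derivative of an element of $\bk$.
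\end{lem}
\begin{proof}
Since $e$ is generic, the $\eta^z$ are linearly independent over $\IC(s)$. So those attached to a basis of $Z$ are algebraically independent, and $\bk$ embeds in a field of iterated Laurent series in them over $\IC(s)$. Differentiation acts termwise. Comparing coefficients of $\eta^C$, a counterexample involving $C$ would give $\rho\in\IC(s)$ with
$$\rho'+\ii\omega_Cs\rho=s^{3-|C|}.$$
A finite pole of $\rho$ gives a pole of order at least two on the left. A nonzero polynomial $\rho$ gives a polynomial of positive degree, as $\omega_C\neq0$. Both are impossible. Finally $s^{-1}$ has no rational primitive.
\end{proof}

The Lie algebra $\fu$ acts on $V$ by operators raising the degree. So its image is the Lie algebra of a unipotent algebraic group $\mathbf U\subset\mathrm{GL}(V)$. The fundamental matrix $\Phi$ of \eqref{eq: inter} with $\Phi(s_1)=1$ takes values in $\mathbf U$.

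We use the basic facts of Picard--Vessiot theory \cite[Ch.~1]{vdPS}: the differential Galois group of $\bk(\Phi)/\bk$ is an algebraic group acting on $\Phi$ by right multiplication, its fixed field is $\bk$, and its dimension is the transcendence degree of the extension. It is contained in $\mathbf U$, because $\Phi$ and its conjugates are points of $\mathbf U$. Suppose it is a proper subgroup. As $\mathbf U$ is unipotent, it then lies in the kernel of a nontrivial homomorphism $\chi:\mathbf U\to(\IC,+)$. So $\chi(\Phi)\in\bk$. The derivative of $\chi(\Phi)$ is $\ii\,d\chi(\widetilde h)$. By Lemma \ref{lem: Liouville}, $d\chi$ vanishes on all the generators of $\fu$, which is a contradiction. Hence the Galois group is $\mathbf U$, and $\Phi$ is a generic point of $\mathbf U$ over $\bk$.

Using \eqref{eq: inter} to eliminate derivatives, we may write $(\pi_\nu Q)_\nu=\Pi\widetilde Q$ for every solution $Q$, where $\Pi$ is a matrix over $\IC[s^{\pm1},\eta^z:z\in Z]$. Thus $(\pi_\nu P)_\nu$ is the image of the generic point $\Phi$ under the $\bk$-morphism
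$$\mathbf U\to\mathbb A^M,\qquad X\mapsto\Pi\,X\,P(s_1).$$
Its transcendence degree over $\bk$, and so also over $\IC$, is at least the rank of the differential of this morphism at $X=1$. The differential is $u\mapsto\Pi\{u,P(s_1)\}$. Setting $s=s_1$ cannot raise its rank, and gives the map in the statement.
\end{proof}

\section{Growth estimates}\label{sn: growth}

For an analytic or meromorphic function $f$, let $\delta_n(f)$ be the transcendence degree over $\IC$ of its partial derivatives of order $\le n$. On a connected domain this can be computed from the germ at any point. For analytic $f$ it cannot increase on restriction to a linear subspace.

A conserved function will be called \emph{noncentral} if, at every point of $\IB$, its Taylor series at $B=0$ has a homogeneous term outside $\IC[\la]$. By Lemma \ref{lem: noncentral}, $P_{ij}$ is noncentral unless $(i,j)$ is exceptional.

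\begin{thm}\label{thm: growth}
Let $P$ be a noncentral conserved function.

1) The derivatives of $P$ of order $\le n$, restricted to the ray $\{(se,0)\}$, have transcendence degree $\gg n^c$. In particular $\delta_n(P)\gg n^c$.

2) The restriction $P^\IR$ of $P$ to real symmetric couplings has $\delta_n(P^\IR)\gg n^{m+1}$.
\end{thm}
\begin{proof}
Choose $s_1$ so that, for every finite $W\subset Z$, the Wronskian of the functions $\exp(-\ii\omega_zs^2/2)$, $z\in W$, is nonzero at $s_1$. This excludes only countably many points.

Order the pairs (degree, weight) lexicographically, comparing weights by $\omega_z$. This order is compatible with addition. Split $P(s_1)$ into components of pure degree and weight, and discard those in $\IC[\la]$, which contribute to no bracket. Let $q$ be the least remaining component and $d$ its degree.

Apply Proposition \ref{prop: large} to $q$. For each $z\in Z_n$ choose a graded subspace $V_z\subset\fu_z$, in degrees $\le\kappa n$ and of dimension $\ge\epsilon n^m$, on which $\{\,\cdot\,,q\}$ is injective. Let $u\in\bigoplus V_z$ be nonzero, with least component $u_0$. Then the least component of $Q_u(s_1)$ is $\{u_0,q\}\neq0$, and it has degree at most $\kappa n+d$.

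For 1), take as tests all the coefficients of degree $\le\kappa n+d$. The map in Proposition \ref{prop: rank} is injective on $\bigoplus V_z$, which has dimension at least $\epsilon^2n^{m+g}$. The tests have order $O(n)$, so 1) follows.

For 2), choose a subset $Z'\subset Z_n$ with $\lceil\epsilon n\rceil$ elements, and suppose $0\neq u\in\bigoplus_{z\in Z'}V_z$. Let $W$ be the set of sums of an element of $Z'$ and the weight of a monomial of degree $d$ in $\cO$. Thus $|W|=O(n)$. The part of $Q_u(s_1)$ of lowest degree has the form $\sum_{z\in W}q_z$, with $q_z\in\cO_z$ not all zero. Only $h_2$ acts in the lowest degree, so the corresponding part of $Q_u(s)$ is
$$\sum_{z\in W}\eta^{-z}(s)\,q_z .$$
A monomial is determined by its weight and its total degree on each edge. So a nonzero $q_z$ stays nonzero when we set $B_{ij}=B_{ji}$. By the choice of $s_1$, some derivative in $s$ of order $<|W|$ of the restricted sum is nonzero at $s_1$.

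Take as tests the derivatives of order $<|W|$ of the coefficients of degree $\le\kappa n+d$ of the restricted series. The map in Proposition \ref{prop: rank} then has rank at least $\epsilon^2n^{m+1}$. Applied to $P$, these tests give combinations of derivatives of $P^\IR$ of order $O(n)$, restricted to the ray. This proves 2).
\end{proof}

For sparse couplings we need one more estimate.

\begin{prop}\label{prop: path}
Suppose $\cG$ is itself a triangle or a square, of length $\ell$. Let $\Sigma$ be the space of real symmetric couplings vanishing on the last edge, and let $P=P_{ij}$ where $ij$ is the first edge. Then $\delta_n(P|_{\IB\times\Sigma})\gg n^\ell$.
\end{prop}
\begin{proof}
Let $C$ be the cycle, put $b=B^C$ and $\bar b=B^{-C}$, and use the notation of Lemma \ref{lem: one cycle}. On $\Sigma$ the polynomial $p$ vanishes, and so does every element of $\cO$ of nonzero weight. On the other hand $\partial p$ restricts to $\ga_1\cdots\ga_{\ell-1}\ne0$.

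For the square $h_0=(\ga_1+\ga_3)(\ga_2+\ga_4)$. So in both cases the element $x$ in the proof of Lemma \ref{lem: one cycle} is $(\ga_1+\dots+\ga_\ell)/\ell$, and $\cS_C$ contains all the elementary symmetric polynomials $\sigma_1,\dots,\sigma_\ell$. Since $\{b^j,xb\}=jb^{j+1}$, every positive power of $b$ lies in $\fu$. Also $\cS_{jC}=\cS_C$ for $j\geq1$. Thus $\fu$ contains all the elements
\begin{equation}\label{eq: u}
u=\sum_{j=0}^nf_j\,b^{j+1},\qquad f_j\text{ a polynomial of degree }\le n\text{ in }\sigma_1,\dots,\sigma_{\ell-1}.
\end{equation}
They form a space of dimension $\gg n^\ell$. Note that $\sigma_1,\dots,\sigma_{\ell-1}$ remain algebraically independent on $\Sigma$.

Write the part of $P(s)$ of weight $-C$ as $\rho\,\bar b$, where $\rho$ is a power series in the $\ga_j$ with constant term $\rho_0(s)$. The quadratic term of $P(s)$ is $\pm2\pi\ga_1$ (see Lemma \ref{lem: noncentral}). So the coefficient of $\bar b$ in \eqref{eq: var} gives
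$$\rho_0'-\ii\omega_Cs\rho_0=(\text{nonzero constant})\cdot s^{3-\ell}.$$
Hence we may choose $s_1$ with $\rho_0(s_1)\ne0$. Let $\cL$ be the derivation $-\ii\{\,\cdot\,,h(s_1)\}$. By \eqref{eq: opposite}, the restrictions of $\{b,P(s_1)\}$ and $\cL b$ to $\Sigma$ are nonzero multiples of $\rho\,\partial p$ and $\partial p$ respectively. Both are nonzero.

Let $u\neq0$ be as in \eqref{eq: u}, and let $j$ be least with $f_j\ne0$. Then
$$Q_u(s_1)\equiv(j+1)f_j\,b^j\{b,P(s_1)\}\pmod{b^{j+1}}.$$
By \eqref{eq: var}, $\partial_s^jQ_u(s_1)$ equals $\cL^jQ_u(s_1)$ plus terms in which fewer than $j$ derivations act on $Q_u(s_1)$. The latter are divisible by $b$. So on $\Sigma$ we have
$$\partial_s^jQ_u(s_1)=(j+1)!\,f_j\,(\cL b)^j\,\{b,P(s_1)\}.$$
This is a nonzero series, whose lowest term has degree $O(n)$. Now apply Proposition \ref{prop: rank}, taking as tests the derivatives of order $\le n$ of the coefficients, up to that degree, of the restriction to $\Sigma$.
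\end{proof}

\section{Closed formulae}\label{sn: closed}

Let $L$ be a field of meromorphic germs containing $K_0=\IC(x)$ and stable under the $\partial_\nu=\partial/\partial x_\nu$. Let $\cD$ be the ring of linear differential operators with coefficients in $L$, filtered by order. The K\"ahler differentials $\Omega_{L/K_0}$ form a $\cD$-module \cite{Johnson}, with
$$\partial_\nu(a\,\rd f)=(\partial_\nu a)\,\rd f+a\,\rd(\partial_\nu f).$$
In characteristic zero, elements are algebraically independent exactly when their differentials are linearly independent. So $\dim_L\cD_{\le n}\,\rd f$ is the transcendence degree over $K_0$ of the derivatives of $f$ of order $\le n$. This differs from $\delta_n(f)$ by at most the number of variables.

A finitely generated $\cD$-module $E$ has a characteristic variety $\Ch(E)$. It is the support of the graded module of any good filtration, and lies in the affine space over $L$ of covectors $\sum\xi_\nu dx_\nu$. We use two standard properties (cf. \cite[App.~D]{HTT}). First, $\Ch(E)=\Ch(E')\cup\Ch(E/E')$ for any submodule $E'$. Second, for $E\neq0$ the dimension of the $n$th step of a good filtration is eventually a polynomial in $n$ of degree $\dim\Ch(E)$. To avoid confusion with $\rd f$, we write $\nabla f$ for the covector $\sum(\partial_\nu f)dx_\nu$.

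Now take a tower $K_0\subset\dots\subset K_M=L$ of width $\le r$. Let $\Omega_k\subset\Omega_{L/K_0}$ be the $L$-span of $\rd K_k$. It is a finitely generated $\cD$-submodule.

\begin{lem}\label{lem: ch}
If $f_1,\dots,f_r$ are the elements attached to $K_k\subset K_{k+1}$ in Definition \ref{defn: width}, then $\Ch(\Omega_{k+1}/\Omega_k)$ lies in the span of $\nabla f_1,\dots,\nabla f_r$. Consequently $\delta_n(f)=O(n^r)$ for every $f\in L$.
\end{lem}
\begin{proof}
The quotient is generated by the $\rd u_j$. Filter it by placing them in degree zero. Let $w$ be a vector field over $K_k$ killing $f_1,\dots,f_r$. Modulo $\Omega_k$ we have $w\cdot\rd u_j=\rd(w(u_j))$, and this is an $L$-linear combination of $\rd u_1,\dots,\rd u_p$ by Definition \ref{defn: width}. So the symbol of $w$ kills the graded module. These symbols cut out the span of the $\nabla f_j$. It follows that $\Ch(\Omega_M)$ has dimension at most $r$, and so does $\Ch(\cD\,\rd f)$.
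\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
The second statement follows from Lemma \ref{lem: ch} and Theorem \ref{thm: growth} 2).

For the third statement, different components of $\cG'$ evolve independently. If they are all as described, the Demkov--Osherov solution gives formulae of width zero. Suppose some component is not. If it contains a path $i,k,j$ with $a_i\ne a_j$, these three levels span a triangle in $\cG$. Otherwise the neighbours of each of its nodes are parallel. The component then has no triangle and is not a star, so it contains a path on four nodes. These span a chordless square in $\cG$. In either case set all the couplings off the path to zero, and make the others real. We are then in the situation of Proposition \ref{prop: path}. So some probability has $\delta_n\gg n^3$, and Lemma \ref{lem: ch} excludes width $\le2$.

For the first statement, put $P=P_{ij}$ and suppose its germ lies in a tower of width $\le c$. The $N$ vector fields $v_i$ and $N-1$ generators of the phase rotations are linearly independent over $K_0$, as $\cG$ is connected. So the covectors annihilating them form a linear space $\cN$ of dimension $(N+2m)-(2N-1)=c$. If $f\in L$ is killed by these vector fields then so is $\rd f$, because their coefficients lie in $K_0$. Hence
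\begin{equation}\label{eq: in N}
\nabla f\in\cN\quad\Longrightarrow\quad\Ch(\cD\,\rd f)\subset\cN .
\end{equation}
Since $\delta_n(P)\gg n^c$ and $\cN$ is irreducible, $\Ch(\cD\,\rd P)=\cN$.

Let $k$ be least such that $\cN\subset\Ch(\Omega_{k+1})$. Then $\cN\subset\Ch(\Omega_{k+1}/\Omega_k)$. By Lemma \ref{lem: ch} there are $f_1,\dots,f_c\in K_k$ such that the $\nabla f_j$ form a basis of $\cN$. By \eqref{eq: in N}, each $\Ch(\cD\,\rd f_j)$ lies in $\cN\cap\Ch(\Omega_k)$, which is a proper closed subset of $\cN$. Therefore
\begin{equation}\label{eq: small}
\delta_n(f_j)=O(n^{c-1}),\qquad j=1,\dots,c .
\end{equation}

Consider the trajectories of $v=\sum e_iv_i$. The ray in Theorem \ref{thm: growth} is one of them. We claim that derivatives of $P$ which are algebraically independent on this ray remain so on the trajectory through almost every point $x\in\IF$. Indeed, finitely many monomials $\mu_a$ in these derivatives are linearly independent on the trajectory through $x$ exactly when the vectors $\bigl((v^l\mu_a)(x)\bigr)_{l\ge0}$ are linearly independent. At the point $(e,0)$ this is witnessed by a nonzero minor. That minor is a real-analytic function on the connected space $\IF$, so is nonzero almost everywhere. Only countably many minors are involved, even as $n$ varies, so the claim holds.

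Choose such a point $x$ near the base point of the germs, at which the $f_j$ are holomorphic with independent differentials. Let $\Gamma$ be a short piece of the trajectory through $x$. By Theorem \ref{thm: growth} 1), the derivatives of $P$ of order $\le n$ have transcendence degree $\gg n^c$ on $\Gamma$.

On the other hand $\nabla P\in\cN$, so $P=\phi(f_1,\dots,f_c)$ near $x$ for some analytic function $\phi$. The $f_j$ are constant on $\Gamma$. So every derivative of $\phi$, evaluated at $(f_1,\dots,f_c)$, is constant on $\Gamma$. By the chain rule, the derivatives of $P$ of order $\le n$ restrict on $\Gamma$ to polynomials with constant coefficients in the derivatives of the $f_j$ of order $\le n$. By \eqref{eq: small} their transcendence degree is $O(n^{c-1})$. This is a contradiction.
\end{proof}

\begin{cor}\label{cor: pde}
Suppose $\cG$ is not a star and $(i,j)$ is not exceptional. Then for every $n$ the derivatives of $P_{ij}$ of order $\le n$ have transcendence degree exactly $\binom{n+c}{c}$ over $\IC(x)$. This is the largest value possible for a conserved function.
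\end{cor}
\begin{proof}
Let $P$ be conserved, and let $L$ be generated over $K_0$ by its derivatives. The graded module of $\cD\,\rd P$ is a quotient of the coordinate ring of $\cN$, a polynomial ring in $c$ variables. This gives the upper bound. Any proper quotient has growth $O(n^{c-1})$, which Theorem \ref{thm: growth} excludes for $P=P_{ij}$.
\end{proof}

\begin{rmk}
The first two statements of Theorem \ref{thm: main} and Corollary \ref{cor: pde} hold, with the same proofs, for every noncentral conserved function.
\end{rmk}

\section{Examples}\label{sn: examples}

In the Kac--Moody root lattice of $\cG$ the dimension vector $\mathbf d=(1,\dots,1)$ satisfies $2-(\mathbf d,\mathbf d)=2g$. This is the order of the reduced isomonodromy system in \cite{Boalch}. The stars are the graphs with $g=0$, for which $\mathbf d$ is a real root. The first unsolvable cases are the two affine diagrams, with $g=1$. For these we can determine the least possible width.

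\subsection{Painlev\'e IV}
Take three levels with distinct slopes, so that $m=3$ and $c=4$. Seven of the nine pairs $(i,j)$ are not exceptional. Translating $t$, or adding a scalar to $H$, does not change the probabilities. So they depend on $e$ only through one linear form. Locally, at a general point, they depend on $B$ only through $|B_{12}|^2$, $|B_{23}|^2$ and the real and imaginary parts of $B_{12}B_{23}B_{31}$. Thus each is an analytic function of five polynomials in the parameters.

By Theorem \ref{thm: main}, the least width of a formula for any of these seven probabilities is therefore exactly $5$. In the same way it is exactly $4$ for real couplings. For the chain $B_{13}=0$ the least width sufficient for all the probabilities is exactly $3$.

\subsection{Painlev\'e V}
Take two bands $\{1,2\}$ and $\{3,4\}$, so that $\cG$ is a square, $m=4$ and $c=5$. There is now one more symmetry, corresponding to the subgroup of Boalch's $\mathrm{SL}_2$ that fixes both slopes. To see it, let $\varepsilon=\diag(1,1,-1,-1)$ and take $T'=\varepsilon T$ in \eqref{eq: flow}. Since $\varepsilon R=B^2/(a_1-a_3)$ commutes with $B$, we find
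$$B'=\ii\Bigl[\frac{T^2}{a_1-a_3}+\varepsilon\La,\ B\Bigr],$$
which is a phase rotation. So the probabilities depend on $e$ only through $(e_1-e_2)(e_3-e_4)$. For a pair that is not exceptional the least width is thus exactly $6$, and exactly $5$ for real couplings.

\appendix

\section{Leading terms of the scattering matrix}

Throughout this appendix $e\in\IB$ is fixed and arbitrary.

\begin{lem}\label{lem: S}
There is a matrix function $S(B)$, holomorphic on a neighbourhood of $\IM_h$ in $\IM$, such that $P_{ij}=|S_{ij}|^2$ on $\IM_h$. It satisfies $S(0)=1$ and $S(\zeta B\zeta^{-1})=\zeta S(B)\zeta^{-1}$ for diagonal unitary $\zeta$.
\end{lem}
\begin{proof}
If $a_i=a_j$ then $(BG)_{ij}=-R_{ij}$. Hence $[T,G]+BG+\La$ lies in $\IM$, and so equals $[A,G_2]$ for a unique $G_2\in\IM$. Put $F(t)=1-G/t+G_2/t^2$. Using also $[A,G]=B$, we find
$$HF-\ii\,\frac{dF}{dt}=F\cdot(At+T+\La/t)+O(t^{-2}).$$
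Put $D(t)=\exp\bigl(-\ii(At^2/2+Tt+\La\log|t|)\bigr)$, and restrict to the neighbourhood of $\IM_h$ where $|\operatorname{Im}\la_i|<1/4$ for all $i$. For large real $|t|$, the substitution $\psi=FD\phi$ turns \eqref{eq: LZ} into $d\phi/dt=O(|t|^{-3/2})\phi$, locally uniformly in $B$. So the limit
$$S=\lim_{t\to+\infty,\ t'\to-\infty}D(t)^{-1}F(t)^{-1}U(t,t')F(t')D(t')$$
exists locally uniformly, and is holomorphic in $B$. On $\IM_h$ the matrices $D$ and $U$ are unitary, and $F\to1$. Thus the limit defining $P_{ij}$ exists and equals $|S_{ij}|^2$. The last two properties are immediate from the construction.
\end{proof}

\begin{lem}\label{lem: noncentral}
If $a_i\neq a_j$, the quadratic term of $P_{ij}$ at $B=0$ is $2\pi|\ga_{ij}|=\pm2\pi\ga_{ij}$. If $\cG$ is not a star and $(i,j)$ is any pair that is not exceptional, some homogeneous term of $P_{ij}$ lies outside $\IC[\la]$.
\end{lem}
\begin{proof}
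By Lemma \ref{lem: S}, for $i\ne j$ there are constants $\alpha,\alpha_k$ such that
$$S_{ij}=\alpha B_{ij}+\sum_k\alpha_kB_{ik}B_{kj}+O(|B|^3).$$

Suppose $a_i\ne a_j$. Setting the other couplings to zero and using \eqref{eq: two} gives the stated quadratic term. It is not killed by $\partial_C$ if $C$ is a cycle through the edge $ij$.

Suppose $i=j$, and choose $k,l$ with $a_k>a_i>a_l$. The probabilities of leaving level $i$ add up to $1-P_{ii}$, and those within its band are $O(|B|^4)$. So the quadratic term of $P_{ii}$ is $-2\pi\sum_{k'}|\ga_{ik'}|$. For the triangle $C=(k,i,l)$, applying $\partial_C$ to this gives $-4\pi$.

Finally suppose $i\ne j$ are parallel. Some level $k$ crosses $j$ before $i$, and then $\alpha_k\ne0$ by \eqref{eq: DO}. The quartic term of $P_{ij}$ is
$$\sum_{k',l}\alpha_{k'}\bar\alpha_l\,B_{ik'}B_{k'j}B_{jl}B_{li}.$$
If $\alpha_l\neq0$ for some $l\neq k$, this has a component of nonzero weight. If not, it is a nonzero multiple of $\ga_{ik}\ga_{jk}$, which is not killed by $\partial_C$ if $C$ is a cycle through the edge $ik$.
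\end{proof}

\section{Notation summary}

$\cG$: the graph of crossings, with $N$ nodes and $m$ edges; $g=m-N+1$, $c=m+g$.

$\IM\supset\IM_h$: complex and Hermitian couplings; $\IB$: the cone of vectors $e$; $\IF=\IB\times\IM_h$.

$\ga_{ij}=B_{ij}B_{ji}/(a_i-a_j)$, $\la_i=\sum_k\ga_{ik}$.

$\cO=\bigoplus_{z\in Z}\cO_z$: phase-invariant polynomials, graded by $Z=H_1(\cG,\IZ)$.

$B^C$, $p_C$: the products of the $B_{ij}$ and of the $\ga_{ij}$ along a cycle $C$.

$\fu$: the Lie algebra generated by $h_0$ and the cycles occurring in \eqref{eq: h}.

$\cS_z$: the algebra generated by $\partial_z\fu_0$.

$\delta_n(f)$: the transcendence degree of the derivatives of $f$ of order $\le n$.

\end{document}
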